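\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Xd}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Nc}{\mathcal N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step} #1.}
\allowdisplaybreaks

\title{Cross estimates and Gibbs relaxation in the whole stable regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ Langevin particles with bounded mean-field forces. For small coupling, Bernou and Duerinckx bounded the joint error of mean-field approximation and relaxation by $O(N^{-1}e^{-ct})$. We prove that this cross estimate holds if and only if the mean-field equation has a globally attracting, linearly stable equilibrium. The forces need not be small, continuous, or gradient. For large $N$, every rate $c$ below the spectral gap of the linearized equation is admissible, and no larger rate is. In total variation, the cross error for $m$ particles is $O(\frac mN\min\{1,\sqrt m\,e^{-ct}\})$ for all $m\le N$. We also obtain the relaxation of correlations of all orders and a mixing time $O(\log N)$.
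\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{General overview}
We study $N$ particles $Z^i=(X^i,V^i)$ in $\Xd=\R^d\times\R^d$, governed by
\begin{equation}\label{eq:sde}
dX^i=V^i\,dt,\qquad dV^i=\Big(-\beta V^i-\nabla A(X^i)+\frac\kappa N\sum_{j=1}^NK(X^i,X^j)\Big)dt+\sqrt2\,dB^i.
\end{equation}
Here $\beta,\kappa>0$, the $B^i$ are independent Brownian motions, $K:\R^{2d}\to\R^d$ is bounded and Borel, and $A\in C^2(\R^d)$ is uniformly convex. The law $F^N_t$ of the system starts from $\mu_\circ^{\otimes N}$, where
\[\mu_\circ\in\Pc(\Xd)\cap L^2(\omega),\qquad\omega(x,v):=\exp\big(\beta(\tfrac12|v|^2+A(x))\big).\]
We write $F^{N,m}$ for its marginals. The correlation functions $G^{N,m}$ are defined by $F^{N,m}=\sum_\pi\prod_{P\in\pi}G^{N,\sharp P}(z_P)$, where $\pi$ runs over the partitions of $\{1,\dots,m\}$. The system has a unique steady state $M^N$, with marginals $M^{N,m}$ and correlation functions $C^{N,m}$. With $K*f(x):=\int K(x,y)f(dy\,dw)$, the mean-field equation reads
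\begin{equation}\label{eq:vfp}
\partial_t\mu=L_0\mu-\kappa\dv_v(\mu\,K*\mu),\qquad L_0f:=\dv_v((\nabla_v+\beta v)f)-v\cdot\nabla_xf+\nabla A\cdot\nabla_vf.
\end{equation}

\subsubsection{Propagation of chaos}
The sharp order of $F_t^{N,m}-\mu_t^{\otimes m}$ is $m/N$, as shown by Lacker~\cite{La}. Uniform-in-time versions hold under smallness or convexity conditions~\cite{LL,AL}; see~\cite{RW,Zh} for Gibbs measures. The bounds $G^{N,m}=O(N^{1-m})$ were proved for bounded forces in~\cite{HR}, and uniformly in time for small $\kappa$ in~\cite{Xie,BD}. For smooth forces and in weak norms, Delarue and Tse~\cite{DT} showed that uniformity in time follows from ergodic properties of the mean-field equation alone; see also~\cite{BD0}.

\subsubsection{Relaxation to equilibrium}
Relaxation of $F^N$ at a rate independent of $N$ is usually obtained by coupling~\cite{BGM} or, for gradient forces, from functional inequalities~\cite{GM,CLRW,SW}. Delgadino, Gvalani, Pavliotis and Smith~\cite{DGPS} conjectured that a uniform log-Sobolev inequality is equivalent to its mean-field analogue, and Monmarch\'e~\cite{Mo} recently proved this equivalence for a class of systems. Without gradient structure, Chan-ashing and Cormier~\cite{CC} showed for smooth overdamped systems that a linearly stable equilibrium confines the empirical measure for exponentially long times.

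\subsubsection{Cross error estimate}
Given a steady state $M$ of~\eqref{eq:vfp}, Bernou and Duerinckx~\cite{BD} introduced the cross error
\[E_t^{N,m}:=F_t^{N,m}-\mu_t^{\otimes m}-M^{N,m}+M^{\otimes m}.\]
Their main result~\cite[Theorem~1.2]{BD} consists of~\eqref{eq:cross} and~\eqref{eq:cross-cor} below, for some $c_0>0$, when $\kappa$ is small in terms of $\|\mu_\circ\|_{L^2(\omega)}$. For large $\kappa$, they treat two classes of smooth overdamped systems on the torus, in negative Sobolev norms and up to an error $O(N^{-\infty})$ that does not decay in time~\cite[Theorem~1.6]{BD}.

\subsubsection{Overview of main results}
We improve these results in three ways.
\begin{enumerate}[---]
\item \emph{Range:} smallness is replaced by a condition on~\eqref{eq:vfp} that is necessary and sufficient.
\item \emph{Rate:} we identify the supremum of the admissible exponents $c_0$ for large $N$.
\item \emph{Dependence on $m$:} in total variation, the cross error is bounded by the product of the mean-field error $m/N$ and the relaxation error $\sqrt m\,e^{-c_0t}$, with no factor $C^m$.
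\end{enumerate}
The main new tool is Proposition~\ref{prop:hyper}: the $N$-particle semigroup improves integrability with respect to tensorized mean-field solutions, uniformly in $N$. It lets us close the BBGKY hierarchy at a level proportional to $N$. It also reduces the relaxation of $F^N$ to that of finitely many marginals.

\subsection{Main results}
The linearization of~\eqref{eq:vfp} at $\nu$ is $L_\nu f:=L_0f-\kappa\dv_v(f\,K*\nu+\nu\,K*f)$. Let $L^2_0(\omega):=\{f\in L^2(\omega):\int f=0\}$. We say that \emph{condition~(S)} holds if~\eqref{eq:vfp} has a steady state $M\in\Pc\cap L^2(\omega)$ such that
\begin{enumerate}
\item[(S1)] $\mu_t\to M$ narrowly as $t\uparrow\infty$, for every $\mu_\circ\in\Pc\cap L^2(\omega)$;
\item[(S2)] $\gamma:=-\lim_{t\uparrow\infty}t^{-1}\log\|e^{tL_M}\|_{L^2_0(\omega)\to L^2_0(\omega)}>0$.
\end{enumerate}
We shall see that $e^{tL_M}$ is compact for large $t$, so $\gamma$ is the spectral gap of $L_M$. In the statements below, $N_0$ depends only on $d,\beta,\kappa K,A,c_0$, while $C$ and $q$ may also depend on an upper bound for $\|\mu_\circ\|_{L^2(\omega)}$.

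\begin{prop}\label{prop:main}
Assume~(S).
\begin{enumerate}[(i)]
\item \emph{Uniform-in-time chaos:} there is $q>1$ such that, for all $1\le m\le N$ and $t\ge0$,
\[\|G_t^{N,m}\|_{L^2(\omega^{\otimes m})}\le(Cm)^mN^{1-m},\qquad\|F^{N,m}_t-\mu_t^{\otimes m}\|_{L^1}\le\frac{Cm}N,\qquad\int\Big(\frac{F_t^N}{\mu_t^{\otimes N}}\Big)^q\mu_t^{\otimes N}\le C.\]
\item \emph{Gibbs relaxation:} for $0<c_0<\gamma$, $N\ge N_0$ and $t\ge0$, we have $\|F_t^N-M^N\|_{L^1}\le C\sqrt N\,e^{-c_0t}$.
\end{enumerate}
\end{prop}

\begin{theor}[Cross error in the stable regime]\label{th:main}
Assume~(S) and let $0<c_0<\gamma$. For all $N\ge N_0$, $1\le m\le N$ and $t\ge0$,
\begin{align}
\|E_t^{N,m}\|_{L^2(\omega^{\otimes m})}&\le C^mN^{-1}e^{-c_0t},\label{eq:cross}\\
\|G_t^{N,m}-C^{N,m}\|_{L^2(\omega^{\otimes m})}&\le(Cm)^mN^{1-m}e^{-c_0t},\label{eq:cross-cor}\\
\|E_t^{N,m}\|_{L^1}&\le C\frac mN\min\big\{1,\sqrt m\,e^{-c_0t}\big\}.\label{eq:cross-tv}
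\end{align}
If $c_0$ is small enough, depending only on $d,\beta,\kappa K,A$, we can take $N_0=1$.
\end{theor}

\begin{theor}[Optimality]\label{th:opt}\leavevmode
\begin{enumerate}[(i)]
\item Suppose that~\eqref{eq:cross} holds for $m=1$ and a single $N$, for some steady state $M\in\Pc\cap L^2(\omega)$ and some $c_0>0$, uniformly for $\mu_\circ$ in bounded subsets of $L^2(\omega)$. Then~(S) holds.
\item Assume~(S), and assume that $K(x,y)$ does not coincide a.e.\ with a function of $x$ alone. If~\eqref{eq:cross} holds for $m=3$ and all large $N$, with the same uniformity, then $c_0\le\gamma$.
\end{enumerate}
\end{theor}

As (S1) is qualitative, the constants are not explicit. We do not address the endpoint $c_0=\gamma$.

\subsection{Extension: overdamped and periodic dynamics}
The overdamped dynamics is $dX^i=(-\nabla A(X^i)+\frac\kappa N\sum_jK(X^i,X^j))dt+\sqrt2\,dB^i$, for which we set $\omega=e^A$ and $\beta=1$.

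\begin{theor}\label{th:ext}
Proposition~\ref{prop:main}, Theorem~\ref{th:main} and Theorem~\ref{th:opt}(i) also hold for the overdamped dynamics, and for both dynamics on $\T^d$ with $A\equiv0$.
\end{theor}

\subsection{Examples}
For gradient forces, (S) follows from a static condition.

\begin{prop}\label{prop:grad}
In any of the above settings, let $K(x,y)=-\nabla W(x-y)$ with $W\in W^{1,\infty}$ even. Assume that the Gibbs equation $M\propto\omega^{-1}e^{-\beta\kappa W*M}$ has a unique solution in $\Pc$, and that $\int f^2/M+\beta\kappa\int f\,W*f>0$ for all $f\in L^2_0(\omega)\setminus\{0\}$. Then~(S) holds.
\end{prop}

\begin{enumerate}[(a)]
\item \emph{Positive-definite potentials.} If $W$ is positive definite, the free energy is strictly convex, so (S) holds for all $\kappa$.
\item \emph{Divergence-free forces.} For the overdamped dynamics on $\T^d$ with $K=K_0(x-y)$ and $\dv K_0=0$, the energy identity gives $\|\mu_t-1\|_{L^2}\le e^{-ct}\|\mu_\circ-1\|_{L^2}$. By Lemma~\ref{lem:cone}, (S) holds for all $\kappa$. Examples (a) and (b) contain both cases of~\cite[Theorem~1.6]{BD}. That result thus holds in $L^2$, for bounded kernels, without the $O(N^{-\infty})$ error.
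\item \emph{Kuramoto model.} For $W=-\cos$ on $\R/2\pi\mathbb Z$, the uniform state is the only Gibbs state exactly when $\beta\kappa\le2$, and $L_M$ has a zero mode at $\beta\kappa=2$. With or without inertia, the cross estimate therefore holds if and only if $\beta\kappa<2$. Since $M^{N,1}=M$, it then gives $F_t^{N,1}-\mu_t=O(N^{-1}e^{-c_0t})$.
\end{enumerate}

\subsection*{Notation}
We absorb $\kappa$ in $K$, assume $\min A=A(0)=0$, and normalize $\omega$ so that $M_0:=\omega^{-1}$ is a probability density. For a signed measure $f$ on $\Xd^m$, let $\|f\|_{q,\nu}$ be the norm of $df/d\nu^{\otimes m}$ in $L^q(\nu^{\otimes m})$. We set $\|f\|_q:=\|f\|_{q,M_0}$ and $\|f\|:=\|f\|_2$, which is the $L^2(\omega^{\otimes m})$ norm. The norm $\|f\|_1$ is the total variation, and $\|f\|\le\|f\|_1^{1/3}\|f\|_4^{2/3}$. We call $f$ \emph{centered} if its integral in each variable vanishes. Constants $C,c>0$ do not depend on $N,m,t$ unless indicated, and $p'$ is the exponent conjugate to $p$.

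\subsection*{Plan of the paper}
Section~\ref{sec:prel} collects estimates on the mean-field dynamics and sets up the hierarchies. Section~\ref{sec:hyper} proves the gain of integrability. Sections~\ref{sec:cor} and~\ref{sec:relax} prove the two parts of Proposition~\ref{prop:main}. Section~\ref{sec:main} proves Theorems~\ref{th:main} and~\ref{th:opt}, and Section~\ref{sec:ext} proves Theorem~\ref{th:ext} and Proposition~\ref{prop:grad}.

\section{Preliminary}\label{sec:prel}
We use three standard facts. First, with $D:=\nabla_v+\beta v$ and $L_0^{(m)}$ the Kronecker sum of $m$ copies of $L_0$, solutions of $(\partial_t-L_0^{(m)})f=-\sum_k\dv_{v_k}j_k$ satisfy
\begin{equation}\label{eq:energy}
\tfrac d{dt}\|f\|^2=-2\sum_k\|D_kf\|^2+2\sum_k\langle j_k,D_kf\rangle\le\tfrac12\sum_k\|j_k\|^2.
\end{equation}
We call the $j_k$ \emph{fluxes}. Second, $\|e^{tL_0}f\|\le Ce^{-ct}\|f\|$ on $L^2_0(\omega)$, by hypocoercivity; see~\cite{DMS} and~\cite[Remark~2.2]{BD}. Third, if two systems start from the same point and their forces differ by $\Delta$, with $\int_0^T|\Delta|^2\le I$, then Girsanov's theorem and H\"older's inequality give
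\begin{equation}\label{eq:girs}
\E\phi(Z_T)\le e^{I/(4(s-1))}\big(\E\phi^s(Z'_T)\big)^{1/s},\qquad\phi\ge0,\quad s>1.
\end{equation}

\subsection{Particles driven by bounded forces}
Let $P_t$ and $\mathcal G$ be the semigroup and generator of one free particle ($K=0$). Set $H:=1+A+\frac14|v|^2+\frac14|v+\beta x|^2\simeq1+A+|v|^2$. Convexity gives $A+|\nabla A|\le x\cdot\nabla A+C$, hence
\begin{equation}\label{eq:lyap}
\mathcal GH=d-\tfrac\beta2(|v|^2+x\cdot\nabla A)\le C-c(H+|\nabla A|),\qquad|\nabla_vH|^2\le CH.
\end{equation}
On $\Xd^m$ we write $H(z):=\sum_iH(z_i)$ and $\|f\|_H:=\int H^{1/2}|f|$. We fix $a>0$ small, in particular such that $e^{aH}\in L^2(M_0)$.

\begin{lem}\label{lem:driven}
Consider $m$ free particles, each subject to an additional progressively measurable force bounded by $\sup|K|$. Let $p_t(z)$ be their law at time $t$ when they start from $z\in\Xd^m$.
\begin{enumerate}[(i)]
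\item $\E H(Z_t)\le e^{-ct}H(z)+Cm$, and $\E e^{bH(Z_t)}\le C^m\exp(be^{-ct}H(z))$ for $0\le b\le a$.
\item For $1<q<\infty$ there is $T_q$ such that $\|p_t(z)\|_q\le C_q^m\exp(ae^{-c(t-T_q)}H(z))$ for $t\ge T_q$.
\item For $r>1$ and $L\ge1$ there are $c,T>0$, depending on $m,r,L$, such that $p_t(z)(B)\ge cM_0^{\otimes m}(B)^r$ for all Borel sets $B$, if $H(z)\le L$ and $t\ge T$.
\item If the forces are given functions of $(t,Z_t)$, then $\|p_t(z)-p_t(z')\|_H\le C_me^{-c_mt}(H(z)+H(z'))^{1/2}$.
\end{enumerate}
\end{lem}

Hypercontractivity of $P_t$ is known under conditions on $\nabla^2A$~\cite{W17,LiLu}. The argument below needs no upper bound on the Hessian.

\begin{proof}
Item (i) follows from~\eqref{eq:lyap} and It\^o's formula, applied to $H(Z_s)$ and to $\exp(be^{-c(t-s)}H(Z_s))$.

\step1 Proof of (ii) for one free particle.
Let $\Gamma_t$ be the Gaussian semigroup generated by $v\cdot\nabla_x+\triangle_v$. By scaling, $\|\Gamma_t\|_{L^r\to L^\infty}+t^{1/2}\|\nabla_v\Gamma_t\|_{L^r\to L^\infty}\le Ct^{-2d/r}$. Fix $r>4d+2$. For a test function $\psi$ on $(0,1)\times\Xd$, the function $\chi_s:=\int_s^1\Gamma_{t-s}\psi_t\,dt$ then satisfies $|\chi|+|\nabla_v\chi|\le C\|\psi\|_{L^r}$. By It\^o's formula and~\eqref{eq:lyap},
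\[\E\int_0^1\psi_t(Z_t)\,dt=\chi_0(z)-\E\int_0^1(\nabla A(X_t)+\beta V_t)\cdot\nabla_v\chi_t(Z_t)\,dt\le CH(z)\|\psi\|_{L^r}.\]
Thus $\int_0^1\!\int p_t^{r'}\le CH(z)^{r'}$. For $\theta>0$ small and $q_0:=1+\theta(r'-1)$, H\"older's inequality and (i) yield
\[\int_0^1\|p_t(z)\|_{q_0}^{q_0}dt\le\Big(\int_0^1\!\!\int p_t^{r'}\Big)^\theta\Big(\int_0^1\!\!\int p_t\,\omega^{\frac{q_0-1}{1-\theta}}\Big)^{1-\theta}\le Ce^{aH(z)}.\]
As $M_0$ is invariant, $\|p_t(z)\|_{q_0}$ is nonincreasing in $t$. By the Markov property and (i), we get $\|p_{1+t}(z)\|_{q_0}\le C\exp(ae^{-ct}H(z))$. Hence $P_t$ maps $L^{q_0'}(M_0)$ to $L^{2q_0'}(M_0)$ for large $t$. Interpolating with the bounds on $L^1$ and $L^\infty$, and iterating, we see that $P_t$ maps $L^{q_0}(M_0)$ to $L^q(M_0)$ for large $t$. Finally, let $k_t$ be the density $p_t(z)/M_0$ composed with $v\mapsto-v$. It satisfies $k_{t+s}=P_sk_t$, and (ii) follows.

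\step2 Proof of (iii) for free particles.
We first claim that, for some $L_*$,
\begin{equation}\label{eq:return}
P_1(y,\{H\le L_*\})\ge e^{-CH(y)}.
\end{equation}
Let $\ell:=2/(1-t)$ and $w:=v+\ell x$, and add the force $b:=(\beta-\ell)v-\ell w-\frac32\ell^2x$. The function $\mathcal E:=A+\frac12|w|^2+\frac12\ell^2|x|^2$ then has drift $d-\ell(x\cdot\nabla A+|w|^2+\frac12\ell^2|x|^2)\le d-\ell\mathcal E$. Therefore $\E\mathcal E_t\le C(1-t)^2H(y)+d(1-t)$. Switch off $b$ at time $1-1/H(y)$. As $|b|^2\le C\ell^2\mathcal E$ and $H\le C(1+\mathcal E)$, we find $\E\int|b|^2\le CH(y)$ and $\E H(Z_1)\le C$. The controlled law thus has entropy at most $CH(y)$ relative to the free one, and gives probability at least $\frac12$ to $\{H(Z_1)\le L_*\}$. The entropy inequality yields~\eqref{eq:return}.

Let $H(z)\le L$. By Step~1 and hypocoercivity, $k_t\to1$ in $L^2(M_0)$, uniformly in $z$. Applying Step~1 to $P_s(k_t-1)$, we find $T$ such that $k_T\ge\frac12$ on $\{H\le L_*\}$. By~\eqref{eq:return}, Jensen's inequality and (i),
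\[k_{T+1+s}\ge\tfrac12P_se^{-CH}\ge c\exp(-Ce^{-cs}H).\]
This bound tensorizes, and H\"older's inequality gives (iii) for $s$ large.

\step3 Conclusion.
Apply~\eqref{eq:girs} on $[t-T,t]$, with $T$ fixed and large. For $s^2=q'$, Step~1 gives
\[\E\phi(Z_t)\le C^m\E\big[(P_T^{\otimes m}\phi^s)^{1/s}(Z_{t-T})\big]\le C^m\|\phi\|_{L^{q'}(M_0^{\otimes m})}\E e^{aH(Z_{t-T})},\]
which proves (ii). In the other direction, $p_t(z)(B)\ge c\,\E[P_T^{\otimes m}(Z_{t-T},B)^s]$ for any $s>1$, and $H(Z_{t-T})\le2(L+Cm)$ with probability at least $\frac12$. So (iii) follows from Step~2. Applying (iii) to the two sets of a Hahn decomposition gives $\|p_T(z)-p_T(z')\|_1\le2-c$ on sublevel sets of $H$, for $T$ large. Together with (i), this is all that the proof of Harris' theorem in~\cite{HM} uses to obtain a one-step contraction in a norm equivalent to $\|\cdot\|_H$. This proves (iv).
\end{proof}

The lemma applies to any $m$ particles of~\eqref{eq:sde}. Using~\eqref{eq:girs} with $s=2$ for small times, we get
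\begin{equation}\label{eq:apriori}
\|F_t^{N,m}\|+\int e^{aH}F_t^{N,m}\le C^m\quad(t\ge0),\qquad\|F_t^{N,m}\|_4\le C^m\quad(t\ge T_4),
\end{equation}
and likewise for $\mu_t$. By (iv), for fixed $N$, the steady state $M^N$ exists and is unique, and $F_t^N\to M^N$ exponentially in $\|\cdot\|_1$, hence in $\|\cdot\|$. Its marginals also satisfy~\eqref{eq:apriori}.

Under (S), item (iii) with $B=\{M\le\e M_0\}$ shows that $M_0/M\in L^q(M_0)$ for all $q<\infty$. So $\|f\|_{s,M}\le C_s^k\|f\|$ on $\Xd^k$ for $1<s<2$. Recall the von Bahr--Esseen inequality $\E|b+Y|^s\le|b|^s+2\E|Y|^s$, valid for $b$ constant and $\E Y=0$. Applying it in each variable, we obtain for symmetric centered $f$ on $\Xd^k$,
\begin{equation}\label{eq:vbe}
\Big\|\sum_{P\subset\{1,\dots,m\},\,\sharp P=k}f(z_P)\prod_{i\notin P}M(z_i)\Big\|_1\le C_s^k\binom mk^{1/s}\|f\|.
\end{equation}

\subsection{Independent particles}
Since $K$ is bounded, \eqref{eq:vfp} is well posed for any initial law $\nu$~\cite{La18}. We denote the solution by $\nu_t=\Phi_t\nu$. Let $Q^\nu_{s,t}$ be the transition kernel of one particle in the force field $K*\nu_t$, acting on measures from the right. Set $\Pc_R:=\{\nu\in\Pc:\nu(e^{aH})\le R\}$, so that $\Phi_t\Pc_R\subset\Pc_{CR}$. Fix $T_0$ such that
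\begin{equation}\label{eq:HS}
\|\delta_zQ_{0,t}^\nu\|^2\le Ce^{aH(z)}\qquad\text{for }t\ge T_0.
\end{equation}
Then $f\mapsto fQ^\nu_{0,t}$ is Hilbert--Schmidt on $L^2(\omega)$ for $t\ge T_0$. For a steady state $M\in L^2(\omega)$, so is $f\mapsto M\,K*f$. By Duhamel's formula and~\eqref{eq:energy}, $e^{tL_M}$ is therefore compact for $t\ge T_0$.

The next lemma is a variant of a classical argument of Glimm~\cite{Gl}.

\begin{lem}\label{lem:tensor}
For $2\le p\le q<\infty$ there is $\e>0$ with the following property. Let $\mathsf T$ be a complex linear operator between functions on two probability spaces, with $\mathsf T1=1$. Assume that, for $g$ of mean zero, $\mathsf Tg$ has mean zero, $\|\mathsf Tg\|_{L^2}\le\e\|g\|_{L^2}$ and $\|\mathsf Tg\|_{L^q}\le\e\|g\|_{L^p}$. Then all tensor powers of $\mathsf T$ are contractions from $L^p$ to $L^q$.
\end{lem}

\begin{proof}
On $\mathbb C$ we have $|1+\zeta|^p-1-p\operatorname{Re}\zeta\simeq|\zeta|^2+|\zeta|^p$. For $g$ of mean zero and $x:=\|g\|_{L^2}^2+\|g\|_{L^p}^q$, this gives $\|1+g\|_{L^p}^q\ge1+cx$ and $\|1+\mathsf Tg\|_{L^q}^q\le1+C\e^2x$. So $\mathsf T$ is a contraction. Since $p\le q$, this tensorizes by Minkowski's inequality.
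\end{proof}

\begin{lem}\label{lem:frozen}
For each $R$ there is $\tau$ such that, for $\nu\in\Pc_R$ and $t\ge\tau$, the operator $(Q_{0,t}^\nu)^{\otimes N}$ is a contraction from $L^2(\nu_t^{\otimes N})$ to $L^4(\nu^{\otimes N})$. Moreover, $Q^\nu_{0,t}:L^2(\nu_t)\to L^4(\nu)$ has norm at most $\frac12$ on functions of mean zero.
\end{lem}

\begin{proof}
Let $t$ be large. Interpolating Lemma~\ref{lem:driven}(ii) and (iv) gives $\|\delta_zQ^\nu_{0,t}-\nu_t\|_3\le C_Re^{-ct}e^{aH(z)/4}$. Lemma~\ref{lem:driven}(iii) with $r=\frac54$, applied to level sets, gives $\|\phi\|_{L^{3/2}(M_0)}\le C_R\|\phi\|_{L^2(\nu_t)}$. Hence $\|Q^\nu_{0,t}\phi-\nu_t(\phi)\|_{L^4(\nu)}\le C_Re^{-ct}\|\phi\|_{L^2(\nu_t)}$, and Lemma~\ref{lem:tensor} applies.
\end{proof}

On bounded time intervals, we compare interacting and independent particles by short Girsanov steps, in the spirit of~\cite{Ja}.

\begin{lem}\label{lem:finite}
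Let $\bP$ be the path law on $[0,T]$ of~\eqref{eq:sde} with initial law $\nu^1\otimes\dots\otimes\nu^N$. Let $\bQ$ be that of independent particles with the same initial law, in the force field $K*\bar\nu_t$, where $\bar\nu:=\frac1N\sum_i\nu^i$. There are $r,C>1$, depending only on $T,d,\sup|K|$, such that for all $\phi\ge0$,
\[\bP\phi\le C(\bQ\phi^r)^{1/r},\qquad\bQ\phi\le C(\bP\phi^r)^{1/r}.\]
\end{lem}

\begin{proof}
Set $\Delta_i:=\frac1N\sum_jK(X^i,X^j)-K*\bar\nu_t(X^i)$. Under $\bQ$, the average of the one-particle laws is $\bar\nu_t$. Hoeffding's inequality, conditionally on $Z^i$, thus gives $\bQ e^{cN|\Delta_i|^2}\le C$. By Jensen's inequality, $\bQ\exp(\frac c\delta\int_t^{t+\delta}\sum_i|\Delta_i|^2)\le C$. For $\delta$ small, the Girsanov density $\Theta_k$ of $\Delta$ on $[k\delta,(k+1)\delta]$ therefore satisfies $\bQ(\Theta_k^2+\Theta_k^{-1})\le C$. Let $\bP_k$ be the law of particles that follow $\bQ$ until time $k\delta$ and~\eqref{eq:sde} afterwards. Then $d\bP_k/d\bP_{k+1}=\Theta_k$, so $\bP_k\phi\le C(\bP_{k+1}\phi^2)^{1/2}$ and $\bP_{k+1}\phi\le C(\bP_k\phi^2)^{1/2}$. It remains to iterate.
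\end{proof}

\subsection{Mean-field relaxation}
We need stability of~\eqref{eq:vfp} for rough data, including empirical measures.

\begin{lem}\label{lem:mf}
Assume~(S), and let $\nu\in\Pc$ with $\|\nu\|\le L$.
\begin{enumerate}[(i)]
\item If $\mu\in\Pc$ and $\mu(H)\le L$, then $\|\Phi_t\mu-\Phi_t\nu\|_1\le C_Le^{-ct}\|\mu-\nu\|_H$.
\item For $0<\sigma<\gamma$, we have $\|\nu_t-M\|\le C_{L,\sigma}e^{-\sigma t}$, and the evolution $S_{t,s}$ generated by $L_{\nu_t}$ on $L^2_0(\omega)$ has norm at most $C_{L,\sigma}e^{-\sigma(t-s)}$.
\end{enumerate}
\end{lem}

\begin{proof}
We write $\mu_t=\Phi_t\mu$.

\step1 Continuity of the flow. This step does not use (S).
For any $\mu,\nu\in\Pc$, set
\[\tilde\mu_t:=\mu Q^\nu_{0,t},\qquad\mathcal D_t(\mu,\nu):=\int_0^t\!\int|K*(\tilde\mu_s-\nu_s)|^2\,d\tilde\mu_s\,ds.\]
Let $\eta_t$ be the entropy of the path law with force $K*\nu_s$ relative to that with force $K*\mu_s$, both started from $\mu$. By Pinsker's inequality, $\eta_t=\frac14\int_0^t\!\int|K*(\mu_s-\nu_s)|^2d\tilde\mu_s\,ds\le\mathcal D_t+C\int_0^t\eta_s\,ds$. Entropy controls the squared Hellinger distance, so the Gronwall and Cauchy--Schwarz inequalities give
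\begin{equation}\label{eq:ws}
\|\mu_t-\tilde\mu_t\|_1^2\le Ce^{Ct}\mathcal D_t,\qquad\|\mu_t-\tilde\mu_t\|_H^2\le Ce^{Ct}\mu(H)\,\mathcal D_t.
\end{equation}
We deduce the following property for $\mu^n\in\Pc$:
\begin{equation}\label{eq:cont}
\text{if $\|\mu^n-f^n\|_1\to0$ and $f^n\rightharpoonup\nu$ in $L^2(\omega)$, then $\|\Phi_t\mu^n-\nu_t\|_1\to0$ for $t\ge T_0$.}
\end{equation}
Indeed, $K*(\tilde\mu^n_s-\nu_s)\to0$ pointwise and boundedly, and $f^nQ^\nu_{0,s}$ is bounded in $L^2(\omega)$. So $\mathcal D_t(\mu^n,\nu)\to0$. Moreover $\|\tilde\mu_t^n-\nu_t\|_1\to0$, by compactness of $Q_{0,t}^\nu$.

\step2 Local stability.
Let $f_t\in L^2_0(\omega)$ solve $(\partial_t-L_M)f=-\dv_v(B_tf+j)$, for operators $B_t$ with $\|B_t\|\le L$ for all $t$ and $\|B_t\|\le\e$ for $t\ge L$. If $\e$ is small in terms of $\sigma<\gamma$, then
\begin{equation}\label{eq:pert}
\|f_t\|^2\le C_{L,\sigma}\Big(e^{-2\sigma(t-s)}\|f_s\|^2+\int_s^te^{-2\sigma(t-t')}\|j_{t'}\|^2dt'\Big).
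\end{equation}
For $B=0$, split $j$ into unit time intervals, use~\eqref{eq:energy} on each, and then use (S2). The general case follows from this one, with a slightly larger $\sigma$, by Gronwall's inequality.

Now write $\mu_t-\nu_t=g_t+f_t$ with $g_t:=(\mu-\nu)Q^\mu_{0,t}$. Lemma~\ref{lem:driven}(iv) gives $\|g_t\|_1\le Ce^{-ct}\|\mu-\nu\|_H$. The remainder $f_t=\nu Q^\mu_{0,t}-\nu_t$ lies in $L_0^2(\omega)$, vanishes initially, and solves the above equation with
\[B_tf=f\,K*(\mu_t-M)+(\nu_t-M)\,K*f,\qquad j=\nu_t\,K*g_t.\]
For $\nu=M$, a continuity argument based on~\eqref{eq:pert} shows that
\begin{equation}\label{eq:local}
\|\mu_t-M\|_1\le Ce^{-ct}\qquad\text{if $\|\mu-M\|_H$ is small enough.}
\end{equation}

\step3 Conclusion.
By (S1), \eqref{eq:apriori} and~\eqref{eq:cont}, we have $\|\nu_t-M\|_1\to0$ for each $\nu\in\Pc\cap L^2(\omega)$. We claim that $\|\mu_t-M\|_1\to0$ uniformly over $\mu(H)\le L$. Let $\mu^n(H)\le L$ and $t_n\uparrow\infty$. The part of $\Phi_{t_n}\mu^n$ issued from $\{H\le t_n\}$ is bounded in $L^2(\omega)$ by Lemma~\ref{lem:driven}(ii), and the other part has vanishing mass. Along a subsequence, \eqref{eq:cont} gives $\|\Phi_{t+t_n}\mu^n-\nu_t\|_1\to0$ for some $\nu\in\Pc\cap L^2(\omega)$ and all $t\ge T_0$. Also $\|\cdot\|_H^2\le C_L\|\cdot\|_1$ on the differences involved. So~\eqref{eq:local} applies to $\Phi_{t+t_n}\mu^n$ for a fixed large $t$ and all large $n$. Hence $\|\Phi_{2t_n}\mu^n-M\|_1\to0$, which proves the claim.

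By~\eqref{eq:apriori}, we also get $\|\nu_t-M\|\to0$ uniformly over $\|\nu\|\le L$. Thus~\eqref{eq:pert} applies to the decomposition of Step~2, giving (i). It also applies to the equation for $\nu_t-M$ and to $S_{t,s}$, giving (ii).
\end{proof}

\subsection{BBGKY hierarchies}
We use Ruelle's algebra~\cite[Section~4.4]{Ru} of sequences $f=(f^m)_{0\le m\le N}$ of symmetric functions on $\Xd^m$, with
\[(f\star g)^m:=\sum_{P\subset\{1,\dots,m\}}f^{\sharp P}(z_P)\,g^{m-\sharp P}(z_{P^c}),\qquad[f]_\rho:=\sum_m\frac{\rho^m}{m!}\|f^m\|.\]
The product is commutative and $[f\star g]_\rho\le[f]_\rho[g]_\rho$. Exponentials and logarithms of sequences refer to this product. A function on $\Xd$ is viewed as a sequence supported on level $1$, so that $e^\mu=(\mu^{\otimes m})_m$. The sequences of marginals and correlations, with $F^0=1$ and $G^0=0$, satisfy $F=e^G$. We set
\[u:=G-\mu,\qquad h:=e^{-\mu}\star F=e^u.\]
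Both are centered on levels $m\ge1$; the $h^m$ are the correlation errors of~\cite{PPS}. A subscript $\infty$ denotes the same objects built from $M^N$ and $M$.

For $z=(x,v)$, the following operators are derivations of the product:
\[(\partial_zf)^m:=f^{m+1}(z,\cdot),\quad I_zf:=\int K(x,x_*)\,\partial_{z_*}f\,dz_*,\quad(\Nc f)^m:=mf^m,\quad(K_zf)^m:=\sum_{\ell=1}^mK(x,x_\ell)f^m.\]
So is $L_\nu$, acting as the Kronecker sum $L_\nu^{(m)}$ on level $m$. For a family $J=(J_z)$ of vector-valued sequences, set $(\Dv J)^m:=\sum_k\dv_{v_k}J_{z_k}^{m-1}((z_\ell)_{\ell\ne k})$. Note that $f\star\Dv J=\Dv(f\star J)$. The BBGKY hierarchy on levels $m<N$ reads
\begin{equation}\label{eq:hierF}
(\partial_t-L_0)F=-\Dv\Big[I_z\partial_zF+\tfrac1N\big(K(x,x)+K_z-(1+\Nc)I_z\big)\partial_zF\Big].
\end{equation}
Inserting $F=e^\mu\star h$ and using the Leibniz rule, we find
\begin{multline}\label{eq:hierh}
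(\partial_t-L_\mu)h=-\Dv\Big[I_z\partial_zh+\tfrac1N\Big(K(x,x)+K_z+(K_z\mu)\star{}\\
-(1+\Nc+\mu\,\star)\big(I_z+K*\mu(x)\big)\Big)(\partial_z+\mu(z))h\Big].
\end{multline}
Inserting $F=e^{\mu+u}$ instead gives the hierarchy for correlations (compare~\cite{HR,BD}),
\begin{equation}\label{eq:hieru}
(\partial_t-L_\mu)u=-\Dv\big[\mathcal B_z(u)+\tfrac1N\mathcal R_z(\mu+u)\big],
\end{equation}
where $\mathcal B_z(u):=I_z\partial_zu+I_zu\star\partial_zu$ and
\[\mathcal R_z(G):=\big(K(x,x)+K_z+(K_zG)\,\star\big)\partial_zG-\big(1+\Nc+(\Nc G)\,\star\big)\mathcal B_z(G).\]
For any $n<N$, these three systems, restricted to levels $m\le n$, are equivalent.

\section{Uniform gain of integrability}\label{sec:hyper}
From here until the end of Section~\ref{sec:pf}, we assume (S). Let $P_t^N$ be the Markov semigroup of~\eqref{eq:sde}.

\begin{prop}\label{prop:hyper}
For each $R$ there are $p\ge4$, $T$ and $C$ such that, for all $N\ge1$ and $\nu\in\Pc_R$,
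\[\|P_T^N\phi\|_{L^{2p}(\nu^{\otimes N})}\le C\|\phi\|_{L^p(\nu_T^{\otimes N})}.\]
\end{prop}

\begin{proof}
For $z\in\Xd^N$, let $\mu^z:=\frac1N\sum_i\delta_{z_i}$ and $d_S(z):=\sup_{t\ge S}\|\Phi_t\mu^z-\nu_t\|_1$.

\step1 Proof that for every $\Lambda$ there is $S=S(\Lambda,R)$ such that
\begin{equation}\label{eq:conc}
\int e^{\Lambda Nd_S^2}\,d\nu^{\otimes N}\le C_R.
\end{equation}
Let $\Xi(z):=\mathcal D_{T_0}(\mu^z,\nu)+\|\mu^zQ^\nu_{0,T_0}-\nu_{T_0}\|_H^2$. We claim that $\int e^{c_RN\Xi}d\nu^{\otimes N}\le C_R$.

Up to a factor $T_0$, the first term is an average of $|\frac1N\sum_jK*(\delta_{z_j}Q^\nu_{0,s}-\nu_s)(x)|^2$ over $s$, $i$, and $(x,v)\sim\delta_{z_i}Q^\nu_{0,s}$. The claim for this term follows from Jensen's inequality and Hoeffding's inequality in the variables $(z_j)_{j\ne i}$.

The second term is $\|\frac1N\sum_i\xi_i\|_H^2$, where the $\xi_i:=\delta_{z_i}Q^\nu_{0,T_0}-\nu_{T_0}$ are independent with mean zero. By~\eqref{eq:HS}, $\E\|\sum_i\xi_i\|_H\le C\E\|\sum_i\xi_i\|\le C_R\sqrt N$. The increments of the Doob martingale of $\|\sum_i\xi_i\|_H$ are bounded by $C_RH(z_i)^{1/2}$, hence are conditionally sub-Gaussian. The claim follows.

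On $\{\mu^z(H)\le L\}$, Lemma~\ref{lem:mf}(i) applied from time $T_0$, together with~\eqref{eq:ws}, gives $d_S^2\le C_{L,R}e^{-cS}\Xi$. The complement has measure at most $(Re^{-aL})^N$, and $d_S\le2$. Choosing first $L$ and then $S$ large proves~\eqref{eq:conc}.

\step2 Conclusion.
Let $\bQ_z$ be the law of independent particles started from $z$ in the force field $K*\Phi_t\mu^z$. Take $\tau$ from Lemma~\ref{lem:frozen} for the class $\Pc_{CR}$. Set $t_k:=S+k\tau$ and $T:=t_n$, with $S$ and $n\ge1$ to be chosen. Given $\psi\ge0$, define
\[\psi_n:=\psi,\qquad\psi_{k-1}:=\big((Q^\nu_{t_{k-1},t_k})^{\otimes N}\psi_k^{s_k}\big)^{1/s_k},\qquad s_k:=2^{n-k+1}.\]
By Lemma~\ref{lem:frozen}, the norm of $\psi_{k-1}$ in $L^{4s_k}(\nu_{t_{k-1}}^{\otimes N})$ is at most that of $\psi_k$ in $L^{2s_k}(\nu_{t_k}^{\otimes N})$. Hence
\begin{equation}\label{eq:chain}
\|\psi_0\|_{L^{2^{n+2}}(\nu_S^{\otimes N})}\le\|\psi\|_{L^4(\nu_T^{\otimes N})}.
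\end{equation}
Apply~\eqref{eq:girs} on $[t_{k-1},t_k]$ with $s=s_k$ and $I=C\tau Nd_S(z)^2$. As $\sum_k(s_k-1)^{-1}\le2$, we get
\[\bQ_z\psi(Z_T)\le e^{C_1Nd_S(z)^2}\,\bQ_z\psi_0(Z_S),\]
where $C_1$ depends on neither $S$ nor $n$. Choose $S$ so that~\eqref{eq:conc} holds with $\Lambda=16C_1$. Now use Jensen's inequality and Lemma~\ref{lem:finite} on $[0,S]$ twice, first with initial law $\delta_z$ and then with $\nu^{\otimes N}$. For some $r=r(S)$, this gives
\[\int\big(\bQ_z\psi_0(Z_S)\big)^{16}d\nu^{\otimes N}\le C\Big(\int P_S^N\psi_0^{16r}\,d\nu^{\otimes N}\Big)^{1/r}\le C\Big(\int\psi_0^{16r^2}d\nu_S^{\otimes N}\Big)^{1/r^2}.\]
Choose $n$ with $2^{n+2}\ge16r^2$. By~\eqref{eq:conc}, \eqref{eq:chain} and H\"older's inequality,
\[\|\bQ_z\psi(Z_T)\|_{L^8(\nu^{\otimes N})}\le C\|\psi\|_{L^4(\nu_T^{\otimes N})}.\]
Finally, Lemma~\ref{lem:finite} on $[0,T]$ gives $|P_T^N\phi(z)|\le C(\bQ_z|\phi|^{r_1}(Z_T))^{1/r_1}$ for some $r_1$. The result follows with $p=4r_1$.
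\end{proof}

By duality and interpolation, any signed solution $U$ of the Liouville equation satisfies
\begin{equation}\label{eq:dual}
\|U_T\|_{p',\nu_T}\le C\|U_0\|_{(2p)',\nu}\le C\|U_0\|_{p',\nu}^{1/2}\|U_0\|_1^{1/2}.
\end{equation}
By induction, $\|F^N_{jT}\|_{p',\mu_{jT}}\le C^2$ for all integers $j$. For $t\le T$, Lemma~\ref{lem:finite} shows that $P_t^N$ is bounded from $L^{pr}(\nu_t^{\otimes N})$ to $L^p(\nu^{\otimes N})$. Hence, with $q=(pr)'$,
\begin{equation}\label{eq:renyi}
\|F_t^N\|_{q,\mu_t}\le C\qquad\text{for all }t\ge0.
\end{equation}
The next lemma turns such a global bound into bounds on marginals.

\begin{lem}\label{lem:local}
Let $1<q\le2$ and $\nu\in\Pc$. Let $U$ be a symmetric signed measure on $\Xd^N$, identified with its sequence of marginals, and let $f:=e^{-\nu}\star U$. For $1\le k\le m\le N$,
\[\Big\|\sum_{P\subset\{1,\dots,m\},\,\sharp P=k}f^k(z_P)\prod_{i\notin P}\nu(z_i)\Big\|_1\le\Big(\frac{C_qm}N\Big)^{k/2}\|U\|_{q,\nu}.\]
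\end{lem}

\begin{proof}
Let $n:=\lfloor N/m\rfloor$ and $\mathsf T_\zeta\phi:=\nu(\phi)+\frac\zeta n\sum_{j=1}^n(\phi(z_j)-\nu(\phi))$. By the Marcinkiewicz--Zygmund inequality and Lemma~\ref{lem:tensor}, $\mathsf T_\zeta^{\otimes m}$ is a contraction from $L^{q'}(\nu^{\otimes m})$ to $L^{q'}(\nu^{\otimes nm})$ for complex $|\zeta|\le c_q\sqrt n$. If $|\phi|\le1$, the polynomial $\zeta\mapsto\int\mathsf T_\zeta^{\otimes m}\phi\,dU$ is thus bounded by $\|U\|_{q,\nu}$ on this disc. By symmetry, its $k$-th coefficient is the integral of $\phi$ against the sum in the statement. Cauchy's estimate concludes the proof.
\end{proof}

\section{Correlation estimates}\label{sec:cor}
Fix $0<c_1<\gamma$.

\subsection{Tensorized ergodic estimate}
As in~\cite{BD}, we modify the norm to avoid factors $C^m$. We use Hilbertian tensor norms instead of injective ones, as we need equivalence with the norm of $L^2(\omega^{\otimes m})$.

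\begin{lem}\label{lem:norm}
There are Hilbert norms $|\cdot|_t$ on $L^2(\omega)$, continuous in $t$, with $C_*^{-1}\|\cdot\|\le|\cdot|_t\le\|\cdot\|$, whose Hilbertian tensor powers have the following property. If $f$ is centered and solves $(\partial_t-L_{\mu_t}^{(m)})f=-\sum_k\dv_{v_k}j_k$ on $[t_0,t_1]$, and if $0\le c\le c_1$, then
\[\sup_te^{c(t-t_0)}|f_t|_t\le|f_{t_0}|_{t_0}+C\max_k\sup_te^{c(t-t_0)}|j_k(t)|_t.\]
\end{lem}

\begin{proof}
Fix $\sigma\in(c_1,\gamma)$. On $L^2_0(\omega)$, set
\[|\phi|_{t,*}^2:=\|\phi\|^2+\Lambda\int_0^te^{2\sigma(t-s)}\|S_{t,s}^*\phi\|^2ds,\]
and extend this norm by declaring $M_0$ a unit vector orthogonal to $L_0^2(\omega)$. By Lemma~\ref{lem:mf}(ii), it is equivalent to $\|\cdot\|$ uniformly in $t$. Let $|\cdot|_t$ be the dual norm. For $\phi_s:=S_{t,s}^*\phi$, the adjoint form of~\eqref{eq:energy} gives $\frac d{ds}\|\phi_s\|^2\ge\|D\phi_s\|^2-C\|\phi_s\|^2$. For $\Lambda$ large, we deduce
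\[\tfrac d{ds}|\phi_s|_{s,*}^2\ge2\sigma|\phi_s|_{s,*}^2+C^{-1}|D\phi_s|_{s,*}^2.\]
This is an inequality between quadratic forms in $\phi$, so it tensorizes by the Leibniz rule. For centered $\Psi$ and $\Psi_s:=(S_{t,s}^*)^{\otimes m}\Psi$, integration in $s$ then yields
\[e^{2\sigma m(t-t_0)}|\Psi_{t_0}|_{t_0,*}^2+C^{-1}\int_{t_0}^te^{2\sigma m(t-s)}\sum_k|D_k\Psi_s|_{s,*}^2ds\le|\Psi|_{t,*}^2.\]
Since $\langle f_t,\Psi\rangle=\langle f_{t_0},\Psi_{t_0}\rangle+\int_{t_0}^t\sum_k\langle j_k,D_k\Psi_s\rangle ds$, we obtain
\[|f_t|_t^2\le e^{-2\sigma m(t-t_0)}|f_{t_0}|_{t_0}^2+C\int_{t_0}^tme^{-2\sigma m(t-s)}\max_k|j_k(s)|_s^2ds.\]
The claim follows, as $m/(\sigma m-c)\le1/(\sigma-c_1)$.
\end{proof}

An operator that is bounded for $\|\cdot\|$ and acts on at most three variables is bounded for $|\cdot|_t$, uniformly in $m$. In~\eqref{eq:hierh}, the factor $\frac1N$ multiplies $O(m)$ such operators. Hence, if $f$ is a centered solution of~\eqref{eq:hierh} with $f^0=0$, the quantities $\mathsf f_m:=\sup_te^{c(t-t_0)}|f^m_t|_t$ satisfy
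\begin{equation}\label{eq:lin}
\mathsf f_m\le|f_{t_0}^m|_{t_0}+C_0\Big(\mathsf f_{m+1}+\frac mN(\mathsf f_m+\mathsf f_{m-1}+\mathsf f_{m-2})\Big),\qquad\mathsf f_0=\mathsf f_{-1}=0,
\end{equation}
for some $C_0\ge1$.

\subsection{Size of correlations}
Set $\theta_1:=N^{-1}$, and $\theta_m:=m!\,N^{1-m}$ for $m\ge2$.

\begin{prop}\label{prop:size}
For all $1\le m\le N$ and $t\ge0$,
\[\|u_t^m\|\le C^m\theta_m,\qquad\|u_t^m-u_\infty^m\|\le C^m\theta_m\big(e^{-c_1t}+e^{-cN}\big).\]
\end{prop}

\begin{proof}
For bounded $N$ this follows from~\eqref{eq:apriori}, so let $N$ be large. Let $r>0$ be small and $n:=\lfloor r^2N\rfloor$. We solve a truncated hierarchy and show that its solution is exponentially close to $u$.

\step1 The truncated hierarchy.
Let $\tilde u$ solve~\eqref{eq:hieru} on levels $m\le n$, with zero initial data and with $\tilde u^m:=0$ for $m>n$. The right-hand side of~\eqref{eq:hieru} is centered whenever $u$ is. Indeed, for the derivation $\iota:=\int\partial_z\,dz$ we then have $\iota F=F$. Direct integration shows that the right-hand side of~\eqref{eq:hierF} is also fixed by $\iota$, so its product with $F^{-1}$ is annihilated by $\iota$. The terms moved to the left-hand side are centered too. The fluxes are continuous polynomials in $\tilde u$, so Picard iteration and~\eqref{eq:energy} give a local centered solution.

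Define
\[\langle f\rangle_r:=\sum_{m=1}^n\frac{(rN)^{m-1}}{(m-1)!}\sup_t|f_t^m|_t,\]
and use the same notation for fluxes, viewing $J^{m-1}_z$ as a function of $m$ variables. For $f,g$ supported on levels $1,\dots,n$, the definitions give the following bounds.
\begin{enumerate}[---]
\item $\langle I_z\partial_zf\rangle_r\le\frac{Cn}{rN}\langle f\rangle_r\le Cr\langle f\rangle_r$, and $\langle I_zf\star\partial_zg\rangle_r\le C\langle f\rangle_r\langle g\rangle_r$.
\item On fluxes, $\frac1N(1+\Nc)$ and $\frac1N(K(x,x)+K_z)$ have norm at most $Cn/N\le Cr^2$.
\item On fluxes, $\star$-multiplication by $\frac1N\Nc f$ or $\frac1NK_zf$ has norm at most $Cr\langle f\rangle_r$.
\end{enumerate}
Lemma~\ref{lem:norm} thus yields $\langle\tilde u\rangle_r\le C\langle\tilde u\rangle_r^2+Cr(1+\langle\tilde u\rangle_r)^3$, with $C$ independent of $r$. By continuity in time, for $r$ small, $\tilde u$ is global and $\langle\tilde u\rangle_r\le Cr$. In particular $|\tilde u^2|_t\le C/N$. The flux on level $1$ is then $O(|\tilde u^1|_t^2+N^{-1})$, whence $|\tilde u^1|_t\le C/N$. We have shown that $\|\tilde u^m_t\|\le C_r^m\theta_m$.

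We also get $[\tilde u]_\rho\le Cr\rho$ for $\rho\le rN/C_*$. Taking $\rho=m/(2C_*r)$, we find for $\tilde h:=e^{\tilde u}$,
\begin{equation}\label{eq:tildeh}
\|\tilde h^m_t\|\le m!\,\rho^{-m}e^{Cr\rho}\le(Cr)^m,\qquad1\le m\le n+1,
\end{equation}
again with $C$ independent of $r$.

\step2 Relaxation of the truncated hierarchy.
Fix $s\ge0$ and set $u'_t:=\tilde u_{t+s}$ and $\mu'_t:=\mu_{t+s}$. Then $(\partial_t-L_\mu)(\tilde u-u')=-\Dv J$, where
\[J_z=\mathcal B_z(\tilde u)-\mathcal B_z(u')+\tfrac1N\big(\mathcal R_z(\mu+\tilde u)-\mathcal R_z(\mu'+u')\big)+I_z(\mu-\mu')\star\partial_zu'+I_zu'\star\partial_z(\mu-\mu').\]
With $r_*:=r/C_*$, the equivalence of norms gives $\langle u'\rangle_{r_*}\le C_*\langle\tilde u\rangle_r\le Cr$. Also $\|\mu_t-\mu'_t\|\le Ce^{-c_1t}$. The bounds of Step~1 hold with $r_*$ in place of $r$. So Lemma~\ref{lem:norm} shows that $Y:=\langle e^{c_1t}(\tilde u-u')\rangle_{r_*}$, computed on any bounded interval $[0,t_1]$, satisfies $Y\le Cr+CrY$. Hence $Y\le Cr$. On level $1$, the initial datum is then $O(N^{-1})$ and the flux is $O(N^{-1}e^{-c_1t})$. Altogether,
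\[\|\tilde u_t^m-\tilde u_{t+s}^m\|\le C_r^m\theta_me^{-c_1t}.\]
We now set $\e:=1/(4C_0)$, with $C_0$ from~\eqref{eq:lin}, and fix $r$ so small that $Cr\le\e/4$ in~\eqref{eq:tildeh}.

\step3 Comparison for $t\le T_4$.
Both $F$ and $\tilde F:=e^{\mu+\tilde u}$ solve~\eqref{eq:hierF} on levels $m\le n$. Let $y_m:=\|F^m-\tilde F^m\|^2$. This is nondecreasing in $m$, and $y_m\le C_2^m$ for $m\le n+1$. By~\eqref{eq:energy}, $\dot y_m\le Cmy_{m+1}$ for $m\le n$. Thus $y(t,x):=\sum_{m=1}^nx^my_m(t)$ satisfies $\partial_ty\le C\partial_xy+C2^{-n}$ for $0\le x\le x_0:=1/(4C_2)$. Integration along characteristics and the Cauchy--Schwarz inequality give, for $0\le s\le c$,
\[y(t+s,\tfrac{x_0}2)\le y(t,x_0)+C2^{-n}\le y(t,\tfrac{x_0}2)^{1/2}\,y(t,2x_0)^{1/2}+C2^{-n}.\]
As $y(t,2x_0)\le1$ and $y(0,\cdot)=0$, finitely many iterations yield $y(t,\frac{x_0}2)\le Ce^{-cN}$ on $[0,T_4]$. Hence $w:=h-\tilde h=e^{-\mu}\star(F-\tilde F)$ satisfies
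\begin{equation}\label{eq:short}
\|w_t^m\|\le C^me^{-cN},\qquad m\le n,\quad t\le T_4.
\end{equation}

\step4 Comparison for all times.
Let $\ell:=\lfloor\delta N\rfloor\le n$ with $\delta>0$ small. For $t\ge T_4$, Lemma~\ref{lem:local} with $k=m=\ell$, together with~\eqref{eq:renyi} and~\eqref{eq:apriori}, gives
\[\|h_t^\ell\|\le\|h_t^\ell\|_1^{1/3}\|h_t^\ell\|_4^{2/3}\le(C\delta^{1/6})^\ell.\]
With~\eqref{eq:tildeh} and~\eqref{eq:short}, we get $\|w_t^\ell\|\le(\e/2)^\ell$ for all $t\ge0$, if $\delta$ is small. Now $w$ solves~\eqref{eq:hierh} on levels $m\le n$ with zero initial data. By~\eqref{eq:lin} with $c=0$, the quantity $\Sigma:=\max_{m<\ell}\e^{-m}\sup_t|w_t^m|_t$ satisfies
\[\Sigma\le\tfrac14(\Sigma+2^{-\ell})+3C_0\delta\e^{-2}\Sigma.\]
So $\Sigma\le2^{-\ell}$ for $\delta$ small.

For $\rho\le cN$, the norms $[h]_{2\rho}$, $[\tilde h]_{2\rho}$ and $[e^{-\tilde u}]_\rho$ are at most $e^{C\rho}$. The levels $m\ge\ell$ contribute at most $2^{-\ell}[w]_{2\rho}$ to $[w]_\rho$. Therefore $[e^{-\tilde u}\star w]_\rho\le Ce^{C\rho}2^{-\ell}$, which is exponentially small in $N$ if $\rho=c'N$ with $c'$ small. Since $u-\tilde u=\log(1+e^{-\tilde u}\star w)$, we conclude that
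\[\|u_t^m-\tilde u_t^m\|\le m!\,(c'N)^{-m}e^{-cN}\qquad\text{for all }m\le N,\ t\ge0.\]
Combining this with Steps~1 and~2 and letting $s\uparrow\infty$ ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(i)]
The first and last bounds follow from Proposition~\ref{prop:size} and~\eqref{eq:renyi}. The second is trivial if $m\ge cN$. Otherwise, we expand $F=e^\mu\star h$ and use $h^1=u^1$ and Lemma~\ref{lem:local}:
\[\|F_t^{N,m}-\mu_t^{\otimes m}\|_1\le m\|u_t^1\|+C\sum_{k\ge2}(Cm/N)^{k/2}\le Cm/N.\qedhere\]
\end{proof}

\section{Gibbs relaxation}\label{sec:relax}
Let $p,T$ be as constructed in Proposition~\ref{prop:hyper} for $\nu=M$, so that $T\ge\tau$. Set $q:=p'$ and $\pi:=M^{\otimes N}$. These do not depend on $\mu_\circ$.

\subsection{Reduction to finitely many marginals}
We show that $P_T^N\phi$ is noise stable in the sense of~\cite{BKS}, uniformly in $N$ and in $|\phi|\le1$. This has the following consequence.

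\begin{lem}\label{lem:reduce}
For every $\e>0$ there is $k$ with the following property. Let $N\ge k$, let $U$ be a symmetric signed solution of the Liouville equation with zero mass, and let $f:=e^{-M}\star U$. For $1<s<2$,
\[\|U_{t+T}\|_1\le\e\|U_t\|_{q,M}+C_{\e,s}\max_{1\le m\le k}N^{m/s}\|f_t^m\|.\]
\end{lem}

\begin{proof}
Let $|\phi|\le1$ and $g:=P_T^N\phi$. We have to bound $\int g\,dU_t$. Let $\Pi_{>k}$ be the orthogonal projection of $L^2(\pi)$ onto Hoeffding components that involve more than $k$ variables.

\step1 Proof that $\|\Pi_{>k}g\|_{L^2(\pi)}\to0$ as $k\uparrow\infty$, uniformly in $N$ and $\phi$.
Use the notation of Lemma~\ref{lem:finite} with initial law $\pi$. Then $g=\bQ[e^Y\phi(Z_T)\,|\,Z_0]$, where
\[Y=\tfrac1{\sqrt2}\sum_i\int_0^T\Delta_i\cdot dB^i-\tfrac14\sum_i\int_0^T|\Delta_i|^2dt.\]
That lemma and its proof show that $e^Y$ is bounded in $L^{r'}(\bQ)$ and that $\bQ Y^2\le C$. Up to an error in $g$ that is small in $L^2(\pi)$ for $\Lambda$ large, we may thus replace $e^Y$ by $e^Y\wedge\Lambda$.

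Let $S$ be a random set containing each index independently with probability $\eta$. Let $\bQ_S$ denote integration over the trajectories indexed by $S$. As $Y$ is a sum of functions of at most three independent trajectories, its Hoeffding decomposition gives $\E\,\bQ(Y-\bQ_SY)^2\le3\eta\,\bQ Y^2$. So we may further replace $e^Y\wedge\Lambda$ by $e^{\bQ_SY}\wedge\Lambda$, with an $L^2$ error $C\Lambda\sqrt\eta$.

The latter weight does not depend on the trajectories in $S$. Let $Q^*$ be the adjoint of $Q^M_{0,T}$ in $L^2(M)$. By Lemma~\ref{lem:frozen}, it has norm at most $\frac12$ on functions of mean zero. For a unit vector $\psi$ in the range of $\Pi_{>k}$, integrating first over the trajectories in $S$ gives
\[\E\big|\bQ\big[\psi(Z_0)\,(e^{\bQ_SY}\wedge\Lambda)\,\phi(Z_T)\big]\big|\le\Lambda\,\E\|(Q^*)^{\otimes S}\psi\|_{L^2(\pi)}\le\Lambda(1-\tfrac34\eta)^{k/2}.\]
The claim follows by choosing $\Lambda$, then $\eta$, then $k$.

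\step2 Conclusion.
Let $\mathsf T_\zeta$ be the $N$-th tensor power of $\psi\mapsto\zeta\psi+(1-\zeta)M(\psi)$. By Step~1 and $|g|\le1$, there is $\zeta_0\in(0,1)$, independent of $N$ and $\phi$, such that $\|g-\mathsf T_{\zeta_0}g\|_{L^p(\pi)}\le\e/2$. The one-particle operator is a contraction on $L^p(M)$ for $\zeta=1$ and, by Lemma~\ref{lem:tensor}, for $|\zeta|\le c$. The same then holds on the convex hull of these values. Its interior $\Omega$ contains $0$ and $\zeta_0$, and $\varphi(\zeta):=\int\mathsf T_\zeta g\,dU_t$ satisfies $\sup_\Omega|\varphi|\le\|U_t\|_{q,M}$.

There is $k=k(\e)$ such that every bounded holomorphic $\varphi$ on $\Omega$, with Taylor coefficients $\varphi_m$ at $0$, satisfies
\[|\varphi(\zeta_0)|\le\tfrac\e2\sup_\Omega|\varphi|+k\max_{m\le k}|\varphi_m|.\]
Otherwise, Montel's theorem would produce a nonzero holomorphic function with vanishing Taylor series. In our case $\varphi_0=0$, and $|\varphi_m|\le C_s^mN^{m/s}\|f_t^m\|$ by~\eqref{eq:vbe}.
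\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}(ii)}
Fix $c_1\in(c_0,\gamma)$. Let $U_t:=F_t^N-M^N$, $f:=e^{-M}\star U$ and $\alpha(t):=\|U_t\|_{q,M}$. In this proof, constants that depend on $\|\mu_\circ\|$ are denoted by $B$.

\step1 A recursive inequality.
By~\eqref{eq:dual}, $\alpha(t+T)\le C\alpha(t)$, and hence $\alpha(t+2T)\le C\alpha(t)^{1/2}\|U_{t+T}\|_1^{1/2}$. With Lemma~\ref{lem:reduce}, this gives $k=k(c_1)$ such that
\begin{equation}\label{eq:rec}
\alpha(t+2T)\le\tfrac12e^{-2c_1T}\alpha(t)+C_sN^\eta\max_{m\le k}N^{m/2}\|f_t^m\|,\qquad\eta:=k(\tfrac1s-\tfrac12).
\end{equation}
Fix $s<2$ such that $\eta\le\frac12$ and $(\frac1s+\eta)\frac{c_0}{c_1}\le\frac12$.

For $t\ge\frac{\log N}{sc_1}$, we have $\|\mu_t\|_{s,M}^s\le1+C\|\mu_t-M\|^s\le1+B/N$, so $\|\mu_t^{\otimes N}\|_{s,M}\le B$. By~\eqref{eq:renyi} and H\"older's inequality, $\|F_t^N\|_{q_1,M}\le B$ for some $q_1>1$. By Proposition~\ref{prop:hyper} and Jensen's inequality, $P^N_{jT}$ maps $L^p(\pi)$ to $L^{2^jp}(\pi)$, uniformly in $N$. We can thus replace $q_1$ by $q$ after a bounded time, and the bound passes to $M^N$ as $t\uparrow\infty$. Moreover $f=e^{\mu-M+u}-e^{u_\infty}$, which is controlled by Proposition~\ref{prop:size}. Therefore
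\[\alpha(t)\le B,\qquad\|f_t^m\|\le B_mN^{-m/2},\qquad\text{for }t\ge t_*:=\tfrac{\log N}{sc_1}+B.\]

\step2 Closing the hierarchy.
Let $n:=6k+15$ and $N>n$. Taking suprema over a bounded interval $[t_*,t_1]$, set
\[\bar\alpha:=\sup e^{c_1(t-t_*)}\alpha(t),\qquad b_m:=N^{m/2}\sup e^{c_1(t-t_*)}\|f_t^m\|.\]
For $m<n$, the estimate~\eqref{eq:lin} with $\mu\equiv M$ reads
\[b_m\le B+C\big(N^{-1/2}b_{m+1}+N^{-1}b_m+b_{m-1}+b_{m-2}\big).\]
On level $n$, Lemma~\ref{lem:local} gives $\|f_t^n\|_1\le CN^{-n/2}\alpha(t)$. For a fixed large $T'$, Lemma~\ref{lem:driven}(ii) and H\"older's inequality give
\[\|f_t^n\|_4\le C\int e^{aH(z_1,\dots,z_n)/p}\,|U_{t-T'}|\le C\alpha(t-T').\]
By interpolation, $b_n\le B+CN^{n/3}\bar\alpha$. Introduce the weights
\[w_m:=\Lambda^m\big(B+\bar\alpha N^{\frac n3-\frac25(n-m)}\big),\qquad\Sigma:=\max_{m\le n}b_m/w_m.\]
As $\Lambda w_m\le w_{m+1}\le\Lambda N^{2/5}w_m$, the above inequalities yield $\Sigma\le C+C(\Lambda N^{-1/10}+\Lambda^{-1})\Sigma$. Choosing $\Lambda$ and then $N_0$ large, we get $\Sigma\le C$. By the choice of $n$, this means $b_m\le C(B+\bar\alpha/N)$ for $m\le k$.

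Now~\eqref{eq:rec} gives $\bar\alpha\le\frac12\bar\alpha+CN^\eta(B+\bar\alpha/N)$. After enlarging $N_0$, independently of $B$, we obtain $\bar\alpha\le BN^\eta$. Hence $\|U_t\|_1\le BN^{1/s+\eta}e^{-c_1t}$, which is also trivially true for $t\le t_*$. Since $\|U_t\|_1\le2$, raising this bound to the power $c_0/c_1$ ends the proof.\qed

\medskip
The result transfers to $L^2$ norms. For $\e>0$ and $T'$ large, Lemma~\ref{lem:driven}(ii), H\"older's inequality and~\eqref{eq:apriori} give $\|U^m_{t+T'}\|\le C^m\int e^{\e aH(z_1,\dots,z_m)}|U_t|\le C^m\|U_t\|_1^{1-\e}$. Thus, for every $c_1<\gamma$ and $N\ge N_0(c_1)$,
\begin{equation}\label{eq:relaxL2}
\|F_t^{N,m}-M^{N,m}\|\le C^m\sqrt N\,e^{-c_1t}.
\end{equation}

\section{Proof of main results}\label{sec:main}
\subsection{Proof of Theorem~\ref{th:main}}\label{sec:pf}
Correlation functions are polynomials in the marginals. For $N\ge N_0$ in any bounded range, the theorem thus follows from~\eqref{eq:relaxL2} and Lemma~\ref{lem:mf}(ii). For $N<N_0$, it follows in the same way from Lemma~\ref{lem:driven}(iv), with a smaller rate. We may therefore take $N$ as large as needed. Fix $c_1\in(c_0,\gamma)$.

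\step1 Proof that
\begin{equation}\label{eq:ufinal}
\|u_t^m-u_\infty^m\|\le C^m\theta_me^{-c_0t},
\end{equation}
which implies~\eqref{eq:cross-cor}.
For $t\le\e N$ with $\e$ small, this is Proposition~\ref{prop:size}. For $t\ge\e N$, take $\rho=c'N$ with $c'$ small in terms of $\e(c_1-c_0)$. Proposition~\ref{prop:size} and~\eqref{eq:relaxL2} give
\[[e^{-G_\infty}\star(F_t-F_\infty)]_\rho+[\mu_t-M]_\rho\le e^{C\rho}\sqrt N\,e^{-c_1t}\le\tfrac12e^{-c_0t}.\]
Since $G_t-G_\infty=\log(1+e^{-G_\infty}\star(F_t-F_\infty))$, we get $[u_t-u_\infty]_\rho\le e^{-c_0t}$, and~\eqref{eq:ufinal} follows.

\step2 Proof of~\eqref{eq:cross}.
For $1\le\rho\le cN$, we now have $[u_t]_\rho\le C\rho^2/N$ and $[u_t-u_\infty]_\rho\le C\rho^2N^{-1}e^{-c_0t}$. The sequence of cross errors can be written as
\[E_t=e^M\star\xi_t,\qquad\xi_t:=(e^{\mu_t-M}-1)\star(e^{u_t}-1)+e^{u_t}-e^{u_\infty}.\]
The sequence $\xi_t$ is centered, $\xi_t^0=0$, and
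\begin{equation}\label{eq:xi}
[\xi_t]_\rho\le C\rho^3N^{-1}e^{-c_0t}\exp\big(C\rho e^{-c_0t}+C\rho^2/N\big).
\end{equation}
Hence $\|E_t^{N,m}\|\le m!\,\rho^{-m}e^{C\rho}N^{-1}e^{-c_0t}$, and we choose $\rho=\max\{1,cm\}$.

\step3 Proof of~\eqref{eq:cross-tv}.
Proposition~\ref{prop:main}(i), at times $t$ and $\infty$, gives $\|E_t^{N,m}\|_1\le Cm/N$. Let $1<s<2$ and $b:=\frac2s(1+\frac1s)\ge\frac3s$. We claim that
\begin{equation}\label{eq:tv}
\|E_t^{N,m}\|_1\le Cm^bN^{-1}e^{-c_1t}.
\end{equation}
Let $\eta>0$ be small. If $m^{1/s}e^{-c_1t}>\eta$, the claim follows from the bound $Cm/N$. So assume $m^{1/s}e^{-c_1t}\le\eta$. By~\eqref{eq:vbe}, we then have $\|\mu_t^{\otimes m}-M^{\otimes m}\|_1\le Cm^{1/s}e^{-c_1t}$. With Proposition~\ref{prop:main}(ii), this gives $\|E_t^{N,m}\|_1\le CN^{1/s}e^{-c_1t}$, which proves the claim if $m^{2/s}>\eta N$.

If $m^{2/s}\le\eta N$, use~\eqref{eq:xi} with rate $c_1$ and with $\rho_k:=\Lambda m^{1/s}\sqrt k$, for $k\le m$. When $\eta$ is small in terms of $\Lambda$, we have $\rho_k\le cN$, and the last exponential in~\eqref{eq:xi} is at most $e^k$. By~\eqref{eq:vbe},
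\[\|E_t^{N,m}\|_1\le\sum_{k=1}^m\Big(\frac{Cm}k\Big)^{k/s}\frac{k!}{\rho_k^k}[\xi_t]_{\rho_k}\le C\Lambda^3m^{3/s}N^{-1}e^{-c_1t}\sum_{k\ge1}\Big(\frac C\Lambda\Big)^k.\]
For $\Lambda$ large, this proves~\eqref{eq:tv}. Thus $\|E_t^{N,m}\|_1\le C\frac mN\min\{1,(m^{b-1}e^{-c_1t})^{c_0/c_1}\}$. Since $b\to\frac32$ as $s\uparrow2$, we can ensure $(b-1)c_0/c_1\le\frac12$, and~\eqref{eq:cross-tv} follows.\qed

\subsection{Proof of Theorem~\ref{th:opt}}
We first recover linear stability from nonlinear decay, by the usual invariant cone argument.

\begin{lem}\label{lem:cone}
Let $M\in\Pc\cap L^2(\omega)$ be a steady state and $\sigma>0$. If $\|\mu_t-M\|\le Ce^{-\sigma t}$ for all $\mu_\circ\in\Pc$ with $\|\mu_\circ-M\|\le1$, then $\gamma\ge\sigma$.
\end{lem}

\begin{proof}
Suppose $\gamma<\sigma$. The compact operator $\mathsf S:=e^{T_0L_M}$ on $L^2_0(\omega)$ has spectral radius $e^{-\gamma T_0}$. Choose $\vartheta\in(e^{-\sigma T_0},e^{-\gamma T_0})$ that is not the modulus of an eigenvalue. There are an invariant splitting $f=f_++f_-$ with nontrivial first factor, an equivalent norm, and $\eta>0$, such that $|\mathsf Sf_+|\ge(\vartheta+\eta)|f_+|$ and $|\mathsf Sf_-|\le(\vartheta-\eta)|f_-|$. By~\eqref{eq:energy}, $\Phi_{T_0}(M+f)=M+\mathsf Sf+O(\|f\|^2)$. In a small ball, this map thus preserves the cone $|f_+|\ge|f_-|$ and multiplies $|f_+|$ by at least $\vartheta$.

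As $M>0$ a.e., we can pick $f$ in the open cone with $f/M$ bounded. For $\e$ small, $M+\e f\in\Pc$ and its trajectory never leaves the ball, by continuity on bounded time intervals and by the assumed decay afterwards. Hence $\|\Phi_{jT_0}(M+\e f)-M\|\ge c\e\vartheta^j$ for all $j$, a contradiction.
\end{proof}

For fixed $N$, $\|F_t^{N,1}-M^{N,1}\|$ decays exponentially, uniformly for $\mu_\circ$ in bounded sets. Under the hypothesis of (i), so does $\|\mu_t-M\|$. This gives (S1), and Lemma~\ref{lem:cone} gives (S2).

For (ii), level $2$ of the stationary equation~\eqref{eq:hieru} and Proposition~\ref{prop:size} give, in distributions,
\[NL_M^{(2)}C^{N,2}=\sum_{(k,\ell)=(1,2),(2,1)}\dv_{v_k}\big((K(x_k,x_\ell)-K*M(x_k))M^{\otimes2}\big)+O(N^{-1}).\]
If $\liminf_NN\|C^{N,2}\|=0$, the sum vanishes. Testing with $v_1\cdot\phi(x_1,x_2)$ then gives $K(x,y)=K*M(x)$ a.e., which is excluded. So, by~\eqref{eq:cross-cor}, $\|G_t^{N,2}\|\ge c/N$ for $N$ and $t$ large, uniformly for $\mu_\circ$ in bounded sets. Next,
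\[(e^{-M}\star E_t)^3=\xi_t^3=(\mu_t-M)\star G_t^{N,2}+O(N^{-2}).\]
The three terms of this $\star$-product have nonnegative inner products, so its norm is at least $\|\mu_t-M\|\|G_t^{N,2}\|$. The left-hand side has norm at most $C\|E_t^{N,3}\|\le CN^{-1}e^{-c_0t}$. Letting $N\uparrow\infty$, we obtain $\|\mu_t-M\|\le Ce^{-c_0t}$, and Lemma~\ref{lem:cone} gives $c_0\le\gamma$.\qed

\section{Extensions and gradient forces}\label{sec:ext}
\subsection{Proof of Theorem~\ref{th:ext}}
Apart from Theorem~\ref{th:opt}(ii), the proofs use the free dynamics only through~\eqref{eq:energy}, Girsanov's theorem, the condition $e^{aH}\in L^2(M_0)$, and Lemma~\ref{lem:driven}. In the overdamped case, $\dv_v$ becomes $\dv_x$ and $D=\nabla+\nabla A$. It remains to choose $H$ and to replace Steps~1 and~2 in the proof of Lemma~\ref{lem:driven}.

For the overdamped dynamics on $\R^d$, take $H=1+|x|^2$. Wang's Harnack inequality~\cite{W97} gives, for $s>1$, $t\ge1$ and $\phi\ge0$,
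\[P_t\phi(x)\le(P_t\phi^s(y))^{1/s}\exp\big(C_se^{-ct}|x-y|^2\big).\]
Integrating over $y$ in a ball gives (ii), and integrating over $x$ against $M_0$ gives (iii). For the underdamped dynamics on $\T^d$, take $H=1+|v|^2$. For $t\ge1$, the law of $X_t$ given $V_t$ is a periodized Gaussian with variance bounded below. So $P_t$ is comparable to the product of Lebesgue measure and the Ornstein--Uhlenbeck kernel, which was just treated. For the overdamped dynamics on $\T^d$, take $H=1$; the heat kernel is bounded above and below for $t\ge1$.\qed

\subsection{Proof of Proposition~\ref{prop:grad}}
Consider first the underdamped case. The free energy $\int\mu\log(\mu/M_0)+\frac\beta2\int\mu\,W*\mu$ is bounded below, and its dissipation is $\int|D\mu|^2/\mu\ge\|D\mu\|_1^2$. Let $t_n\uparrow\infty$. By~\eqref{eq:apriori} and~\eqref{eq:cont}, along a subsequence, $\mu_{t_n+t}$ converges for $t\ge T_0$ to a solution $\nu_t$, which must satisfy $D\nu_t=0$. Thus $\nu_t=\varrho_t(x)M_0$, and~\eqref{eq:vfp} becomes
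\[\partial_t\varrho+v\cdot(\nabla\varrho+\beta\varrho\,\nabla W*\nu)=0.\]
So $\nu_t$ solves the Gibbs equation and equals $M$. This proves (S1).

Let $\mathcal Q(f):=\int|f|^2/M+\beta\int\bar f\,W*f$. Along $e^{tL_M}$, we have $\frac d{dt}\mathcal Q(f)=-2\int|Df|^2/M$. If (S2) fails, compactness gives an eigenfunction $f\in L^2_0(\omega)$ of $L_M$ whose eigenvalue $\lambda$ has $\operatorname{Re}\lambda\ge0$. As $\mathcal Q(f)>0$, we get $Df=0$, that is, $f=\varrho(x)M$. The eigenvalue equation becomes $\lambda\varrho+v\cdot\nabla(\varrho+\beta W*f)=0$. Hence $f/M+\beta W*f$ is constant and $\mathcal Q(f)=0$, a contradiction.

In the overdamped case, the two dissipations are $\int\mu|\nabla(\log(\mu/M_0)+W*\mu)|^2$ and $2\int M|\nabla(f/M+W*f)|^2$. Their vanishing gives the same two conclusions directly.\qed

\end{document}
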